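\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the rigidity of complex projective space\\ among Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhang, extending work of Kr\"oncke, proved that a Ricci shrinker of dimension $2N$ that is Gromov--Hausdorff close to $\CP^N$ is isometric to it. We give a short proof. After a conformal change, the perturbation of the metric is quadratic in the potential. The obstruction can then be read off from one scalar equation, and only the first variation of the Ricci tensor is needed.
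\end{abstract}

\section{Introduction}

A \emph{Ricci shrinker} is a complete connected Riemannian manifold $(M,\hat g)$ with a smooth function $f$ such that $\Ric+\nabla^2f=\frac12\hat g$. Let $g_{FS}$ be the Fubini--Study metric with Einstein constant $\frac12$.

\begin{theorem}[Li--Zhang \cite{LZ}]\label{main}
For every $N\ge1$ there is $\epsilon(N)>0$ such that every Ricci shrinker $(M^{2N},\hat g,f)$ with
$d_{GH}\big((M,\hat g),(\CP^N,g_{FS})\big)<\epsilon(N)$
is isometric to $(\CP^N,g_{FS})$.
\end{theorem}

\paragraph{Previous work.}
The difficulty is that $\CP^N$ has nontrivial infinitesimal solitonic deformations for $N\ge2$ \cite{PS}. Kr\"oncke \cite{Kr} proved local rigidity for even $N$ by showing that all of them are obstructed at second order. He also observed that for odd $N$ some are not. Li and Zhang \cite{LZ} showed that these are obstructed at third order, as Sun and Zhu \cite{SZ} had done for $S^2\times S^2$. They then deduced Theorem~\ref{main} from the compactness theory of \cite{LLW}. A quantitative version is in \cite{LZ2}. To our knowledge this is the only existing proof, and it is the one cited in recent work \cite{Li}.

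That proof uses Perelman's minimizer $f_g$ and the real-analytic structure of the set of nearby solitons. It computes the second and third conformal variations of the nonlocal operator $g\mapsto\frac12g-\Ric_g-\nabla^2f_g$, and also a mixed second variation in an arbitrary divergence-free direction. It finds the second-order term of the deformation through a computation in affine coordinates and the inversion of a $5\times5$ matrix.

\paragraph{What is new.}
The theorem is not new; the proof is. It needs none of the ingredients in the previous paragraph, and it quotes no result of \cite{Kr,LZ,LZ2,LLW}. There are three simplifications.
\begin{enumerate}
\item We use the unknowns $\phi=f/(N-1)$ and $\gamma=e^{-\phi}\hat g$. Then $\gamma$ differs from the Fubini--Study metric by $O(\|\phi\|^2)$. So even the third-order obstruction involves only the \emph{linearized} Einstein equation.
\item That linear equation has an explicit two-term solution, which is checked without coordinates (Lemma~\ref{explicit}).
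\item An integrality observation lets us work directly with a sequence of solitons. No analyticity is needed, and one argument covers both parities of $N$.
\end{enumerate}
The conformal change itself is known: it is the ``Einstein frame'' of physics. Z.~Zhang \cite{Zh} and Li--Li--Wang \cite{LLW} used it to prove compactness theorems for shrinkers, and Section~\ref{GH} follows their idea. The condition $A^2=I$ below is Kr\"oncke's, and its consequence $|\nabla u|^2=1-u^2$ is also used in \cite{LZ}. We rederive both.

\paragraph{Quoted results.}
Fix $\alpha\in(0,1)$. Besides Schauder theory, the Cheeger--Gromov convergence theorem and textbook formulas, we use three classical facts.
\begin{itemize}
\item[(A)] \emph{Gauge fixing} (\cite{Eb}, \cite[Ch.~4]{Be}). On a closed manifold $(M,g)$, every smooth symmetric $2$-tensor is the sum of a divergence-free one and some $\mathcal L_Xg$. If $\gamma_i\to g$ smoothly, then for large $i$ there are diffeomorphisms $\psi_i$, tending to the identity in $C^{3,\alpha}$, with $\dv_g(\psi_i^*\gamma_i)=0$. (Both statements follow from the invertibility of $X\mapsto\dv\mathcal L_Xg$ on the orthogonal complement of the Killing fields, the second by the implicit function theorem.)
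\item[(B)] \emph{$\epsilon$-regularity} (Anderson \cite{An}, with Colding's volume convergence \cite{Co}). There is $\delta=\delta(n,\alpha)>0$ with the following property. Suppose a complete $n$-manifold has $|\Ric|\le\delta r^{-2}$, and $B(x,r)$ is within Gromov--Hausdorff distance $\delta r$ of the $r$-ball in $\mathbb R^n$. Then the $C^{1,\alpha}$ harmonic radius at $x$ is at least $\delta r$.
\item[(C)] A closed two-dimensional shrinker has constant curvature (Hamilton \cite{Ha}).
\end{itemize}

A shrinker as in Theorem~\ref{main} is complete and bounded, hence closed. If $N=1$, then by (C) it is $(\CP^1,g_{FS})$ or its antipodal quotient, and the quotient is excluded by its diameter. From now on $N\ge2$.

\section{The conformal change}

Put $\lambda=N+1$ and divide all metrics by $\lambda$. The Fubini--Study metric becomes the metric $g$ of holomorphic sectional curvature $1$, with $\Ric_g=\frac\lambda2g$. The shrinker equation becomes $\Ric+\nabla^2f=\frac\lambda2\hat g$.

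On a shrinker, $R+\Delta f=N\lambda$, and $R+|\nabla f|^2-\lambda f$ is constant. Add a constant to $f$ so that
\begin{equation}\label{norm}
R+|\nabla f|^2=\lambda(f+N),\qquad\text{that is,}\qquad \Delta f-|\nabla f|^2=-\lambda f .
\end{equation}
Let $\phi=f/(N-1)$ and $\gamma=e^{-\phi}\hat g$. The conformal change formulas \cite[1.159]{Be} give
\[
\Ric_\gamma=\Ric+\nabla^2f+\frac{df^2+(\Delta f-|\nabla f|^2)\hat g}{2N-2},
\qquad
\Delta_\gamma f=e^{\phi}(\Delta f-|\nabla f|^2).
\]
Here the right sides refer to $\hat g$, and $df^2$ means $df\otimes df$. Therefore
\begin{align}
\Ric_\gamma&=\tfrac{N-1}2\,d\phi^2+\tfrac\lambda2(1-\phi)e^{\phi}\gamma,\label{ein}\\
\Delta_\gamma\phi&=-\lambda\phi e^{\phi}.\label{sca}
\end{align}
Since $(1-\phi)e^\phi=1-\frac12\phi^2+O(\phi^3)$, equation \eqref{ein} has no term linear in $\phi$. This is the reason for the change of variables. The core of Theorem~\ref{main} is the following local statement.

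\begin{proposition}\label{local}
Let $(\gamma_i,\phi_i)$ be solutions of \eqref{ein}--\eqref{sca} on $\CP^N$ that converge smoothly to $(g,0)$. Then for large $i$, $\phi_i=0$ and $\gamma_i$ is isometric to $g$.
\end{proposition}

\section{Linear facts about $\CP^N$}

In this section and the next, operators, norms and integrals refer to $g$ unless marked otherwise.

\paragraph{First eigenfunctions.}
For a unit vector $z\in\mathbb C^{N+1}$, identify $T_{[z]}\CP^N$ with the complex hyperplane $z^\perp$, so that $g(X,Y)=4\re X^*Y$. A Hermitian matrix $A$ defines a function $u_A([z])=z^*Az$. The first nonzero eigenvalue of $-\Delta$ is $\lambda$, and its eigenspace is $V=\{u_A:\tr A=0\}$ \cite{BGM}.

Let $u=u_A\in V$. Differentiating along the geodesics $z\cos s+X\sin s$, where $X^*X=1$, gives
\begin{equation}\label{hess}
\nabla u=\tfrac12(Az-uz),\qquad ug+2\nabla^2u=a,\quad\text{where } a(X,Y):=4\re X^*AY .
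\end{equation}
In particular $\nabla^2u$ is invariant under the complex structure $J$, and
\begin{equation}\label{square}
|\nabla u|^2=u_{A^2}-u^2,\qquad (\Delta+\lambda)(u^2)=2u_{A^2}-(N+3)u^2 .
\end{equation}
By Schur's lemma, $\int u_Cu_B$ is a fixed positive multiple of $\tr(CB)$ whenever $\tr B=0$. Integrating the second identity in \eqref{square} against $u_B$ therefore gives
\begin{equation}\label{cubic}
\int u_A^2u_B=c_N\tr(A^2B)\qquad\text{for } u_A,u_B\in V,\quad\text{with } c_N>0 .
\end{equation}

\paragraph{The linearized Einstein operator.}
Let $E$ be the linearization of $\gamma\mapsto\Ric_\gamma-\frac\lambda2\gamma$ at $g$. By \cite[1.174]{Be},
\begin{equation}\label{E}
Eh=-\tfrac12Lh+\nabla^s\beta(h),\qquad Lh=\Delta h+2\mathring Rh,\qquad \beta(h)=\dv h-\tfrac12\,d\tr h .
\end{equation}
Here $\Delta=-\nabla^*\nabla$, and $\nabla^s\xi=\frac12\mathcal L_{\xi^\sharp}g$ is the symmetrized covariant derivative. On $\CP^N$ the curvature term is
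\[
\mathring Rh=\tfrac14\big((\tr h)g-h+3h(J\cdot,J\cdot)\big).
\]
By diffeomorphism invariance, $E(\mathcal L_Xg)=0$. The next lemma is Koiso's infinitesimal rigidity of $\CP^N$ as an Einstein manifold. We recall his argument (\cite{Ko}, \cite[12.67]{Be}).

\begin{lemma}\label{koiso}
If $h\in C^{2,\alpha}$ and $\dv h=0$, then $\|h\|_{C^{2,\alpha}}\le C\|Eh\|_{C^{\alpha}}$.
\end{lemma}

\begin{proof}
For such $h$ we have $-2Eh=Lh+\nabla^2\tr h$, and the operator on the right is elliptic. So it suffices to show that $\dv h=0$ and $Eh=0$ imply $h=0$. Taking the trace gives $(\Delta+\frac\lambda2)\tr h=0$. Hence $\tr h=0$ and $Lh=0$. Integrating by parts,
\begin{align*}
0\le\tfrac13\int|\nabla_jh_{kl}+\nabla_kh_{lj}+\nabla_lh_{jk}|^2
&=\int\big(|\nabla h|^2+2\langle\mathring Rh,h\rangle-\lambda|h|^2\big)\\
&=\int\big(4\langle\mathring Rh,h\rangle-\lambda|h|^2\big)\le(2-\lambda)\int|h|^2 .
\end{align*}
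Since $\lambda>2$, we get $h=0$.
\end{proof}

\paragraph{An explicit solution.}
The terms of \eqref{ein} that are quadratic in $\phi$ are $S(\phi)$, where
\[
S(u)=\tfrac{N-1}2\,du^2-\tfrac\lambda4u^2g .
\]
Write $h^+=\frac12\big(h+h(J\cdot,J\cdot)\big)$ for the $J$-invariant part of $h$.

\begin{lemma}\label{explicit}
Let $u=u_A\in V$ with $A^2=I$. Let $a$ be as in \eqref{hess}, and let $H=\big(\nabla^2(u^2)\big)^+$. Then
\[
k=\frac{H}{N+3}-\frac{ua}2\qquad\text{satisfies}\qquad Ek=S(u).
\]
\end{lemma}

\begin{proof}
Put $\theta=du\circ J$. From \eqref{hess} and \eqref{square},
\begin{equation}\label{facts}
|\nabla u|^2=1-u^2,\qquad a(\nabla u,\cdot)=-u\,du,\qquad \tr a=-2u,\qquad H=2u\nabla^2u+du^2+\theta^2 .
\end{equation}

\emph{The term $H$.} The tensor $(\nabla^2w)^+$ is the variation of the metric when the K\"ahler form varies by $\sqrt{-1}\,\partial\bar\partial w$. The Ricci form then varies by $-\frac12\sqrt{-1}\,\partial\bar\partial\Delta w$. So $E\big((\nabla^2w)^+\big)=-\frac12\big(\nabla^2(\Delta+\lambda)w\big)^+$. Taking $w=u^2$ and using \eqref{square},
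\begin{equation}\label{EH}
EH=\tfrac{N+3}2H .
\end{equation}

\emph{The term $ua$.} Along a horizontal curve $z(s)$ with velocity $X$, a parallel field $Y\in z^\perp$ satisfies $\dot Y=-(X^*Y)z$. Hence $(\nabla_Xa)(Y,Y)=-8\re\big[(X^*Y)(Y^*Az)\big]$. For $X=\nabla u$ we have $Y^*Az=2Y^*X$, so this equals $-16|X^*Y|^2$. In other words,
\[
\nabla_{\nabla u}a=-du^2-\theta^2 .
\]
Next, $L(ug)=0$ and $\beta(ug)=(1-N)\,du$. Also $\beta(\nabla^2u)=\frac12d(\Delta+\lambda)u=0$ and $E(\nabla^2u)=0$, so $L(\nabla^2u)=0$ by \eqref{E}. Thus $La=0$ and $\beta(a)=(1-N)\,du$. By the product rule and \eqref{facts},
\begin{align*}
L(ua)&=(\Delta u)a+2\nabla_{\nabla u}a=-\lambda ua-2(du^2+\theta^2),\\
\beta(ua)&=u\beta(a)+a(\nabla u,\cdot)-\tfrac12(\tr a)\,du=(1-N)u\,du .
\end{align*}
Substituting into \eqref{E},
\begin{equation}\label{Eua}
E(ua)=\tfrac\lambda2u^2g+\lambda u\nabla^2u+du^2+\theta^2-(N-1)(du^2+u\nabla^2u)=H-2S(u).
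\end{equation}
The lemma follows from \eqref{EH} and \eqref{Eua}.
\end{proof}

\section{Proof of Proposition~\ref{local}}

By (A) we may assume that $\dv(\gamma_i-g)=0$ and $(\gamma_i,\phi_i)\to(g,0)$ in $C^{2,\alpha}$. Write $\|\cdot\|$ for the $C^{2,\alpha}$ norm. Error terms in differential equations are measured in $C^\alpha$, with constants independent of $i$.

\paragraph{Step 1: expansion.}
Equation \eqref{ein} gives
\[
E(\gamma_i-g)=S(\phi_i)+O\big(\|\gamma_i-g\|^2+\|\phi_i\|^3\big).
\]
So $\|\gamma_i-g\|=O(\|\phi_i\|^2)$ by Lemma~\ref{koiso}, and it suffices to show that $\phi_i=0$ for large $i$. Suppose instead, after passing to a subsequence, that $\phi_i\not\equiv0$ for all $i$. Equation \eqref{sca} now gives
\[
(\Delta+\lambda)\phi_i=-\lambda\phi_i^2+O(\|\phi_i\|^3).
\]
Hence the component of $\phi_i$ that is $L^2$-orthogonal to $V$ has norm $O(\|\phi_i\|^2)$. We can therefore write
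\[
\phi_i=t_iu_i+t_i^2v_i,\qquad \gamma_i=g+t_i^2h_i,\qquad u_i=u_{A_i}\in V,\quad \tr A_i^2=N+1,\quad v_i\perp V,
\]
where $t_i>0$ is comparable to $\|\phi_i\|$, and $\|v_i\|$ and $\|h_i\|$ are bounded. The two equations become
\begin{equation}\label{second}
Eh_i=S(u_i)+O(t_i),\qquad (\Delta+\lambda)v_i=-\lambda u_i^2+O(t_i).
\end{equation}
Pass to a subsequence with $A_i\to A$, and put $u=u_A\not\equiv0$. By \eqref{second}, Lemma~\ref{koiso} and the invertibility of $\Delta+\lambda$ on $V^\perp$, the sequences $h_i$ and $v_i$ are Cauchy in $C^{2,\alpha}$. Their limits satisfy
\begin{equation}\label{limit}
Eh=S(u),\qquad \dv h=0,\qquad (\Delta+\lambda)v=-\lambda u^2 .
\end{equation}

\paragraph{Step 2: the second-order condition.}
Integrate the second equation of \eqref{second} against each $u_B\in V$. By \eqref{cubic}, the trace-free part of $A_i^2$ is $O(t_i)$, so $A_i^2=I+O(t_i)$. The eigenvalues of $A_i$ thus have the form $\sigma_j+\varepsilon_j$, with $\sigma_j=\pm1$ and $\varepsilon_j=O(t_i)$.

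Since $\tr A_i=0$, the number $\sum\sigma_j=-\sum\varepsilon_j$ is an integer of size $O(t_i)$. Both sums therefore vanish for large $i$. (For even $N$ this is already a contradiction.) It follows that
\[
\tr A_i^3=\sum(\sigma_j+3\varepsilon_j)+O(t_i^2)=O(t_i^2).
\]
Using \eqref{cubic} again, we have shown that
\begin{equation}\label{small}
A^2=I,\qquad \int u_i^3=O(t_i^2).
\end{equation}

\paragraph{Step 3: the third-order condition.}
Multiply \eqref{sca} by $u_i$ and integrate by parts with respect to $\gamma_i$:
\[
\int\big(\langle d\phi_i,du_i\rangle_{\gamma_i}-\lambda\phi_iu_i\big)\,dV_{\gamma_i}
=\lambda\int\phi_i(e^{\phi_i}-1)u_i\,dV_{\gamma_i}.
\]
The left side would vanish if $\gamma_i$ were replaced by $g$, because $u_i\in V$. Insert the expansions $\gamma_i^{-1}=g^{-1}-t_i^2h_i+O(t_i^4)$ and $dV_{\gamma_i}=\big(1+\frac12t_i^2\tr h_i+O(t_i^4)\big)dV_g$. This gives
\[
-t_i^3\int\langle h_i,T(u_i)\rangle=\lambda t_i^2\int u_i^3+\lambda t_i^3\int\big(2u_i^2v_i+\tfrac12u_i^4\big)+O(t_i^4),
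\]
where
\[
T(u)=du^2-\tfrac12\big(|\nabla u|^2-\lambda u^2\big)g .
\]
By \eqref{small}, the first term on the right is $O(t_i^4)$. Divide by $t_i^3$ and let $i\to\infty$. With $T=T(u)$ we obtain
\begin{equation}\label{obstruction}
\int\langle h,T\rangle+2\lambda\int u^2v+\frac\lambda2\int u^4=0 .
\end{equation}

\paragraph{Step 4: the left side of \eqref{obstruction} is positive.}
Let $Q=\int u^4>0$. Integration by parts gives $\int|\nabla u|^2=\lambda\int u^2$ and $\int u^2|\nabla u|^2=\frac\lambda3Q$. Since $|\nabla u|^2=1-u^2$, it follows that
\begin{equation}\label{moments}
\int u^2=\frac{N+4}3\,Q,\qquad \int|\nabla u|^4=\frac{\lambda(N+3)}3\,Q .
\end{equation}

By \eqref{square} and \eqref{limit}, $v$ differs from $(\lambda u^2-2)/(N+3)$ by an element of $V$. Also $u^2\perp V$ by \eqref{cubic}. Hence
\[
\int u^2v=\frac1{N+3}\Big(N+1-\frac{2(N+4)}3\Big)Q=\frac{N-5}{3(N+3)}\,Q .
\]

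Let $k$ be the tensor of Lemma~\ref{explicit}. By (A), $k=k_0+\mathcal L_Xg$ with $\dv k_0=0$. Then $Ek_0=S(u)=Eh$, so $k_0=h$ by Lemma~\ref{koiso}. Since $\dv T=(\Delta u+\lambda u)\,du=0$, the tensor $T$ is $L^2$-orthogonal to $\mathcal L_Xg$ and to all Hessians. In particular $\int\langle h,T\rangle=\int\langle k,T\rangle$.

By \eqref{facts},
\[
\langle ua,T\rangle=-u^2|\nabla u|^2+u^2\big(|\nabla u|^2-\lambda u^2\big)=-\lambda u^4 .
\]
Moreover $H=\nabla^2(u^2)-(du^2-\theta^2)$. Since $du^2-\theta^2$ is trace-free and $\theta(\nabla u)=0$, we have $\langle du^2-\theta^2,T\rangle=|\nabla u|^4$. So \eqref{moments} gives
\[
\int\langle h,T\rangle=-\frac1{N+3}\int|\nabla u|^4+\frac\lambda2Q=\frac\lambda6Q .
\]

The left side of \eqref{obstruction} therefore equals
\begin{equation}\label{value}
\lambda Q\Big(\frac16+\frac{2(N-5)}{3(N+3)}+\frac12\Big)=\frac{4(N-1)}{3(N+3)}\,\lambda Q>0 .
\end{equation}
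This contradiction proves Proposition~\ref{local}.\qed

\begin{remark}
As a check, take $N=2m-1$. The mean of $u^4$ is $3/((N+2)(N+4))$. Multiplying \eqref{value} by $3!\,(N-1)/(\lambda\operatorname{Vol}(g))$ gives $48(m-1)^2/\big((m+1)(2m+1)(2m+3)\big)$, which is the constant found in \cite{LZ}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{GH}

Suppose the theorem fails. Then there are closed shrinkers $(M_i^{2N},\hat g_i,f_i)$ that converge to $(\CP^N,g)$ in the Gromov--Hausdorff sense, none of them isometric to it. Normalize $f_i$ by \eqref{norm}, and form the solutions $(\gamma_i,\phi_i)$ of \eqref{ein}--\eqref{sca}.

\emph{Uniform bounds.} Integrating \eqref{sca} shows that $f_i$ vanishes somewhere. A closed shrinker has $R\ge0$, by the minimum principle applied to the standard identity $\Delta R-\langle\nabla f,\nabla R\rangle=\lambda R-2|\Ric|^2$. So \eqref{norm} gives $|\nabla f_i|^2\le\lambda(f_i+N)$. Since the diameters are bounded, $f_i$ and $|\nabla f_i|$ are uniformly bounded. By \eqref{ein}, the metrics $\gamma_i$ have uniformly bounded Ricci curvature. Their diameters are also bounded.

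\emph{Harmonic radius.} Let $x\in M_i$ and let $r$ be small. On $B_{\gamma_i}(x,10r)$ we have $\gamma_i=(1+O(r))\,e^{-\phi_i(x)}\hat g_i$, and the constant $e^{-\phi_i(x)}$ lies in a fixed compact subset of $(0,\infty)$. The spaces $(M_i,\hat g_i)$ converge to a smooth closed $2N$-manifold. Hence $B_{\gamma_i}(x,r)$ is within Gromov--Hausdorff distance $Cr^2+o(1)$ of the $r$-ball in $\mathbb R^{2N}$ as $i\to\infty$, uniformly in $x$. Fix $r$ small and then take $i$ large. By (B), the $C^{1,\alpha}$ harmonic radius of $\gamma_i$ is bounded below uniformly.

\emph{Smooth convergence.} In $\gamma_i$-harmonic coordinates, \eqref{ein}--\eqref{sca} is an elliptic system for $(\gamma_i,\phi_i)$ with principal part $\gamma_i^{jk}\partial_j\partial_k$. Schauder estimates then bound all derivatives. By the Cheeger--Gromov theorem, after passing to a subsequence and applying diffeomorphisms, $(\gamma_i,\phi_i)$ converges smoothly on a fixed closed manifold. So does $\hat g_i=e^{\phi_i}\gamma_i$. By uniqueness of Gromov--Hausdorff limits and the Myers--Steenrod theorem, we may identify the limit of $\hat g_i$ with $(\CP^N,g)$. The limit of $f_i$ then has zero Hessian, and it vanishes somewhere, so it is zero.

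Thus $(\gamma_i,\phi_i)\to(g,0)$ smoothly. By Proposition~\ref{local}, $\hat g_i=\gamma_i$ is isometric to $g$ for large $i$. This is a contradiction.\qed

\end{document}
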